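\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{notn}{Notation}

\newcommand{\V}{\mathbb{V}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mono}{\mathbf{H}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}

\title{Absolute and Motivated Classes without the Normalizer Condition}
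\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\V$ be a motivic variation of Hodge structure on $S$, and let $t$ be a Hodge tensor fixed by the algebraic monodromy group $\mono_Z$ of a subvariety $Z$. A criterion of Urbanik shows that the conjugates of $t$ are rational, under a condition on the normalizer of $\mono_Z$. We show that when $\V$ has Zariski dense monodromy, this condition can be dropped for every $Z$ with $\mono_Z\neq1$ that does not lie in one fixed proper closed subset of $S$. For variations of level two with enough moduli we also strengthen the conclusion: over a dense Zariski open set, if one nonzero Hodge class is absolute in Deligne's sense, or motivated in Andr\'e's, then all are. We apply these results to two families of sextic fourfolds.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a smooth projective family $f:X\to S$ over a smooth connected quasi-projective complex variety, and fix a subfield $K\subset\C$. A summand $\V$ of $R^{2k}f_*\Q(k)$ cut out by a flat motivated projector is a variation of Hodge structure of weight zero, with a polarization $Q$. We call such a variation \emph{geometric}. Each $\sigma\in\Aut(\C/K)$ gives a conjugate variation $\V^\sigma$ on $S^\sigma$, which de Rham and $\ell$-adic cohomology compare with $\V$. Following \cite{Urb}, any variation equipped with such comparisons is called \emph{motivic}; see Section~\ref{sec:facts}.

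\begin{notn}
The index $v$ runs over the symbol $\dR$ and the primes $\ell$, with $k_\dR=\C$ and $k_\ell=\Q_\ell$. Conjugation by $\sigma$ gives a map $\V_s\to\V^\sigma_{s^\sigma}\otimes k_v$, whose $k_v$-linear extension we denote by $r_v$. We identify $\V$ with its dual by $Q$, so a \emph{tensor} is an element of $\bigoplus_m\V_s^{\otimes m}$. A \emph{class} is an element of $\V_s$.
\end{notn}

\begin{notn}
For an irreducible variety $Z$ mapping to $S$, we write $\mono_Z$ for the identity component of the Zariski closure of monodromy on a resolution of $Z$. When $\mono_Z$ acts on $\V_s$, a point of the resolution above $s$ is understood.
\end{notn}

\begin{defn}
A rational tensor $t$
\begin{itemize}
\item[(i)] has \emph{rational conjugates} if $r_v(t)$ is rational for all $\sigma$ and $v$;
\item[(ii)] is \emph{absolute} if for each $\sigma$ there is a rational $t^\sigma$ with $r_v(t)=t^\sigma$ for all $v$;
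\item[(iii)] is \emph{absolute up to sign} if the same holds with $r_v(t)=\pm t^\sigma$;
\item[(iv)] is \emph{motivated up to sign}, for geometric $\V$, if $t\otimes t$ is motivated in the sense of \cite{And96}.
\end{itemize}
\end{defn}

For Hodge tensors and $K=\Q$, (i) is the absolute Hodge property of \cite{CS} and \cite{Urb}, and (ii) is the stronger one of Deligne \cite{Del82}. Motivated tensors are absolute, and they are algebraic if the Lefschetz standard conjecture holds \cite{And96}.

\emph{Statements containing the word ``good'' have two readings, and we prove both. In the first, $\V$ is motivic and good means absolute. In the second, $\V$ is geometric and good means motivated.}

The main theorem of \cite{Urb} starts from a space $T$ of absolute tensors fixed by $\mono_Z$, and the normalizer $N$ of $\mono_Z$ in the stabilizer of $T$. It shows that a $\Q$-subspace $W\supset T$ has rational conjugates if $gW=W$ for every $g\in N(\C)$. The hypothesis forces $N$ to act on $W$ through a finite group, so it is a strong condition on $Z$. The conclusion allows $r_v(t)$ to depend on $v$. We improve on both points, at the price of hypotheses on the ambient variation.

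\begin{notn}
Let $d$ be the generic rank of the period map of $\V$. Write $V=\V_s$, and $V^i$ for its Hodge component of type $(i,-i)$. We say that $\V$ has \emph{level two} if $V^1\ne0$ and $V^i=0$ for $|i|\geq2$. We then put $p=\dim V^1$ and $q=\dim V^0$, and say that $\V$ has \emph{K3 type} if $p=1$.
\end{notn}

\begin{thm}\label{main}
Suppose $\V$ has rank at least $3$ and $\mono_S=\SO(V)$. Then there is a dense Zariski open set $S^\circ\subset S$ with the following properties.
\begin{itemize}
\item[(i)] Let $Z\subset S$ be any irreducible subvariety which meets $S^\circ$ and has $\mono_Z\neq1$. Every Hodge tensor fixed by $\mono_Z$ is a sum of Hodge tensors that are good up to sign. In particular, it has rational conjugates, and these are Hodge.
\item[(ii)] If $\V$ has level two and $d>p$, every Hodge class above $S^\circ$ is good up to sign.
\end{itemize}
\end{thm}

Part (i) asks nothing of the normalizer. The only group-theoretic condition left, $\mono_Z\ne1$, says that the Hodge structure is not constant along $Z$. With more moduli, the signs disappear.

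\begin{thm}\label{main2}
Suppose in addition that $\V$ has level two, $p\geq2$ and $d\geq2p$. If one nonzero Hodge class above $S^\circ$ is good, then every Hodge class above $S^\circ$ is good. If a generator of $\det V$ is also good, then so are all the tensors in Theorem~\ref{main}(i).
\end{thm}

\begin{rem}
In the first reading, one good class has to be assumed. Multiplying the comparison at a single prime by a nontrivial quadratic character of $\Aut(\C/K)$ gives another motivic variation, in which no nonzero absolute class of the original one remains absolute. For the same reason the signs in Theorem~\ref{main} cannot be omitted in that reading.
\end{rem}

The argument for Theorem~\ref{main2} does not depend on the monodromy group being orthogonal. For $\V$ of level two and $\lambda\in V^0$, let $\mu_\lambda:T_sS\to V^{-1}$ be the map $\xi\mapsto\overline\nabla_\xi\lambda$. Call a pair $(\lambda,\lambda')$ \emph{transverse} if $(\mu_\lambda,\mu_{\lambda'}):T_sS\to V^{-1}\oplus V^{-1}$ is surjective. Call $Z$ \emph{nondegenerate} if it satisfies Green's density criterion: at some smooth point of $Z$, some $\mu_\lambda$ is surjective on the tangent space of $Z$.

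\begin{thm}\label{main3}
Suppose $\V$ has level two, that $\mono_S$ is almost simple over $\Q$, and that $V^{\mono_S}=0$. If some good Hodge class belongs to a transverse pair, then for every nondegenerate $Z$, every class fixed by $\mono_Z$ is a good Hodge class.
\end{thm}

This covers variations on which a CM field acts compatibly with $Q$. For these, with $T=\Q Q$, the group $N$ contains a torus having no fixed vector in $V$, so the criterion of \cite{Urb} applies to no nonzero class, whichever $Z$ is chosen.

Theorem~\ref{main} rests on a classification of the groups $\mono_Z$, which we prove in Section~\ref{sec:mono}.

\begin{prop}\label{structure}
Let $\V$ be as in Theorem~\ref{main}, and not of K3 type. There is a dense Zariski open set $S^\circ$ such that the following hold for $s\in S^\circ$.
\begin{itemize}
\item[(i)] Let $Z$ pass through $s$, with $\mono_Z\neq1$. Put $W=V^{\mono_Z}$ and $V'=W^\perp$. Then $\mono_Z$ is $\SO(V')$, or a form of $G_2\subset\SO_7$ or $\mathrm{Spin}_7\subset\SO_8$ acting irreducibly on $V'$. All tensors fixed by $\mono_Z$ are Hodge. If $W\neq0$, then $\V$ has level two and $d>p$.
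\item[(ii)] If $\V$ has level two and $d>p$, every nonzero Hodge class $w\in V$ spans $V^{\mono_Y}$, where $Y$ is any irreducible component of the locus of Hodge classes through $w$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main} (assuming \ref{structure})]
Variations of K3 type are handled by Lemma~\ref{k3}, so we exclude them. In the situation of Proposition~\ref{structure}(ii), the normalizer of $\mono_Y$ in $\mathrm O(V)$ preserves the line $\Q w$ and the form $Q$, so it acts on $w$ by $\pm1$. Lemma~\ref{sign} gives part (ii).

For part (i), Lemma~\ref{transport} lets us work at a point $s\in Z\cap S^\circ$. Up to permuting factors, the tensors fixed by $\mono_Z$ are spanned by products $w_1\otimes\dots\otimes w_a\otimes t'$, with $w_i\in W$ and $t'\in(V'^{\otimes b})^{\mono_Z}$. The $w_i$ are good up to sign by part (ii). The normalizer of $\mono_Z$ in $\mathrm O(V)$ is $\mathrm O(W)\times N'$, where over $\C$ the group $N'$ is $\mathrm O(V')$, $G_2\times\{\pm1\}$ or $\mathrm{Spin}_7$. In each case $N'/\mono_Z$ has order at most two. We may therefore take $t'$ to be a rational eigenvector with eigenvalue $\pm1$, and Lemma~\ref{sign} applies to it. Finally, $r_\dR$ carries $F^0$ to $F^0$, so the conjugates are Hodge.
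\end{proof}

We give two applications, both with $K=\Q$. The first concerns the family of \cite[Example~3.4]{Voi}, for which \cite{Urb} shows that a topologically dense set of anti-invariant Hodge classes have rational conjugates.

\begin{thm}\label{voisin}
Let $S$ parametrize the smooth sextic fourfolds whose equation is invariant under $\iota=\mathrm{diag}(-1,-1,1,1,1,1)$. Above a dense Zariski open subset of $S$, every anti-invariant Hodge class $w\in H^4(X_s,\Q(2))$ has rational conjugates, and $w\otimes w$ is motivated.
\end{thm}

The second concerns a subfamily with $51$ moduli. Let $\Sigma_{16}$ be the group of even sign changes of the six coordinates, modulo $\pm1$.

\begin{thm}\label{sixteen}
Let $S$ parametrize the smooth sextic fourfolds
\[ C(X_0^2,\dots,X_5^2)+c\,X_0X_1X_2X_3X_4X_5=0, \]
where $C$ is a cubic form and $c\in\C$. Above a dense Zariski open subset of $S$, every Hodge class in $H^4(X_s,\Q(2))$ with zero $\Sigma_{16}$-invariant component is motivated. In particular, it is absolute Hodge in Deligne's sense.
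\end{thm}

Nonzero classes of this kind occur above a topologically dense subset of $S$. We know no proof that they are all algebraic.

The use of monodromy invariants in this problem goes back to Voisin \cite{Voi}. Its $\ell$-adic refinement is due to Urbanik \cite{Urb}, whose arguments we repeat in Section~\ref{sec:criteria}. Related results on conjugates of special subvarieties are in \cite{KOU,Kre}. Our Lemma~\ref{expected} is a form of the geometric Zilber--Pink theorem of Baldi, Klingler and Ullmo \cite{BKU}. When $\V$ does not have level two, Proposition~\ref{structure} says that $\mono_Z=\mono_S$, which is in substance their result, and part (ii) is close to their theorem on Picard generic components in \cite{BKU2}. The new content of Theorem~\ref{main} thus lies in level two. Passing from a dimension count to transversality through Ax--Schanuel is as in \cite{KU}. Transporting classes between special subvarieties is the method of \cite{Del82} and \cite{And96} for abelian varieties.

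A recent preprint of Goel \cite{Goe} announces Deligne's conjecture for all smooth projective complex varieties. We know it only by its title and do not use it. That statement would contain our absoluteness results for geometric $\V$. It would not give the results on motivated classes, or those on general motivic variations.

One would like to remove the signs as soon as $d>p$, which is the range where Hodge classes are forced to move. We have not achieved this for $p<d<2p$, so we do not prove that the classes in Theorem~\ref{voisin} are themselves motivated. Nor can we take $S^\circ=S$ in general.

\subsection{Structure of the Paper}

Section~\ref{sec:motivic} collects the formal properties of good tensors and treats K3 type. Section~\ref{sec:mono} proves Proposition~\ref{structure}. In Section~\ref{sec:variants} we prove Theorems~\ref{main2} and \ref{main3} by intersecting Hodge loci, and in Section~\ref{sec:apps} we work out the two families.

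\section{Motivic Variations}\label{sec:motivic}

\subsection{Comparisons and Standard Facts}\label{sec:facts}

All variations are polarized, have weight zero and admit an integral lattice. Their flat bundles carry the algebraic structure with regular singularities, for which the Hodge filtration is algebraic. A \emph{motivic variation} is a variation $\V$ on $S$ together with, for each $\sigma\in\Aut(\C/K)$:
\begin{itemize}
\item a variation $\V^\sigma$ on $S^\sigma$;
\item an isomorphism from the conjugate of the filtered flat bundle of $\V$ to that of $\V^\sigma$;
\item for each $\ell$, an isomorphism from the conjugate of the \'etale local system $\V\otimes\Q_\ell$ to $\V^\sigma\otimes\Q_\ell$.
\end{itemize}
These isomorphisms must respect the polarizations. The notion is stable under tensor operations and under pullback along complex morphisms. In \cite{Urb} the data are defined over $K$, so that $S^\sigma=S$ and $\V^\sigma=\V$.

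We use two standard facts throughout.
\begin{itemize}
\item[(F1)] The group $\mono_Z$ is semisimple and normal in the generic Mumford--Tate group of $Z$. It is trivial exactly when the period map is constant on $Z$. On a finite \'etale cover of a resolution of $Z$, its invariants form a constant subvariation \cite{Del71,And92}.
\item[(F2)] The connected components of the locus of Hodge classes, in the total space of $F^0$, are algebraic and finite over $S$ \cite{CDK}.
\end{itemize}

\subsection{Criteria for Good Tensors}\label{sec:criteria}

\begin{lem}\label{transport}
For a tensor fixed by $\mono_Z$, being good, or good up to sign, is preserved by parallel transport along $Z$. In particular, goodness is constant on each connected component of the locus of Hodge classes.
\end{lem}

\begin{proof}
After passing to a finite cover of a resolution, the tensor is a global flat section. The first reading is Deligne's Principle B: each conjugate is a global flat section on the connected variety $Z^\sigma$, so rationality and equality of conjugates can be tested at one point. The second reading is Andr\'e's deformation theorem \cite[Th\'eor\`eme~0.5]{And96}, applied to $t$ or $t\otimes t$. The last assertion follows from (F2).
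\end{proof}

The same description of invariants as flat sections shows that $r_v$ carries the tensors fixed by $\mono_Z$ onto those fixed by $\mono_{Z^\sigma}$, after extending scalars to $k_v$. A reductive group is determined by its invariant tensors, so $r_v$ carries $\mono_Z$ to $\mono_{Z^\sigma}$; compare \cite{KOU,Urb}.

For geometric $\V$, the global invariant cycle theorem \cite{Del71} identifies $(V^{\otimes m})^{\mono_Z}$ with an image of the cohomology of a smooth projective variety. It is thus a submotive. Hence the motivic Galois group of $V$, whose invariants are the motivated tensors, normalizes $\mono_Z$. It also fixes $Q$.

\begin{lem}\label{principleA}
Let $T$ be a set of good tensors at $s$, and let $Z_1,\dots,Z_j$ pass through $s$. Let $\Gamma\subset\mathrm O(V)$ be the algebraic group of elements that fix $T$ pointwise and normalize each $\mono_{Z_i}$. Every rational tensor $t$ fixed by $\Gamma$ is good.
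\end{lem}

\begin{proof}
In the second reading, $\Gamma$ contains the motivic Galois group. In the first, let $\mathcal I$ be the $\Q$-scheme of isometries $V\to\V^\sigma_{s^\sigma}$ that send each element of $T$ to its conjugate and each $\mono_{Z_i}$ to $\mono_{Z_i^\sigma}$. It is a $\Gamma$-torsor containing every $r_v$. The morphism $r\mapsto r(t)$ is constant on $\mathcal I$ and defined over $\Q$, so its value is rational.
\end{proof}

\begin{lem}\label{sign}
If the normalizer of $\mono_Z$ in $\mathrm O(V)$ acts on a rational tensor $t$ by $\pm1$, then $t$ is good up to sign.
\end{lem}

\begin{proof}
The second reading is clear. For the first, take $t\ne0$ and form $\mathcal I$ as above with $T$ empty. The values of $r\mapsto r(t)$ lie in a Galois-stable pair of opposite tensors. This pair has the form $\pm\sqrt b\,t'$, with $t'$ rational and $b\in\Q^\times$. The points $r_\ell$ show that $b$ is a square in every $\Q_\ell$, hence in $\Q$.
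\end{proof}

\subsection{Variations of K3 Type}

The following is the usual Kuga--Satake argument.

\begin{lem}\label{k3}
If $\V$ has K3 type, rank at least $3$ and $\mono_S=\SO(V)$, then every Hodge tensor $t\in V^{\otimes m}$, at every point of $S$, is good up to sign.
\end{lem}

\begin{proof}
After a finite \'etale cover of $S$, there are an abelian scheme $a:A\to S$ and an isomorphism $\varphi$ from $\V$ onto a subvariation $\V_1\subset\End(R^1a_*\Q)$ \cite{Del72}. Hodge tensors on abelian varieties are absolute \cite{Del82} and motivated \cite[Th\'eor\`eme~0.6.2]{And96}. So $\V_1$ is geometric and its Hodge tensors are good. Since $V$ is absolutely irreducible, $\varphi$ spans the monodromy invariants of $\Hom(\V,\V_1)$. It is therefore good up to sign, by Lemma~\ref{sign}. The inverse of $\varphi$ is a rational multiple of its adjoint, so $t$ is a contraction of the good tensor $\varphi^{\otimes m}(t)$ with $m$ copies of $\varphi$, up to a rational factor.
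\end{proof}

\section{Hodge Loci and Monodromy}\label{sec:mono}

Let $\h$ and $\h_Z$ be the Lie algebras of $\mono_S$ and $\mono_Z$. By (F1) they are Hodge substructures of $\End V$. We write $\h^i$ for the part of type $(i,-i)$, and call $i$ its degree. Near $s$, the period map lifts to a holomorphic map $\phi$ into the flag variety $\check D=\mono_S(\C)\cdot F_s$. Its differential takes values in $\h^{-1}$.

\subsection{Expected Codimension}

Fix a finite direct sum $\mathbb U$ of tensor powers of $\V$, large enough to contain $\V\oplus\V$ and all exterior powers of $\End\V$. For $x\in F^0\mathbb U_s$, let $L(x)$ be the germ at $s$ of the locus where the flat continuation of $x$ stays in $F^0$. Put
\[ c(x)=\operatorname{rank}\big(\h_\C\to\mathbb U_{s,\C}/F^0,\ \xi\mapsto\xi x\big). \]
For $x=(\lambda,\lambda')\in\V\oplus\V$ we write $L(\lambda,\lambda')$ and $c(\lambda,\lambda')$.

\begin{lem}\label{expected}
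Suppose $\h$ is simple over $\Q$. There is a dense Zariski open set $S^\circ$, on which the period map has constant rank $d$, such that
\[ \codim L(x)\geq\min(d,c(x))\qquad\text{for all }s\in S^\circ\text{ and }x\in F^0\mathbb U_s. \]
\end{lem}

\begin{proof}
Shrink $S$ so that the period map has constant rank. We first check that the set $B$ of pairs $(s,x)$ violating the inequality is constructible. The function $c$ is the rank of an algebraic map of bundles. A local ring $\mathcal O$ of an analytic germ has dimension at least $j$ if and only if $\dim_\C\mathcal O/\mathfrak M^{r+1}\geq\binom{r+j}{j}$ for all $r$. For the ring defining $L(x)$, each of these conditions is Zariski closed in $(s,x)$, because the Taylor coefficients of a flat section depend algebraically on its initial value. Thus $\dim L(x)$ is Zariski upper semicontinuous, and $B$ is constructible.

It now suffices to show that no point $(s,x)\in B$ has $s$ Hodge generic, for then the image of $B$ is not Zariski dense in $S$. The subvariety $\check D_x=\{F\in\check D:x\in F^0\}$ has tangent space of codimension $c(x)$ at $F_s$. Its components through $F_s$ therefore have codimension at least $c(x)$. Let $L$ be a component of $L(x)=\phi^{-1}(\check D_x)$ of codimension less than $\min(d,c(x))$.

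The Ax--Schanuel theorem \cite[Theorem~1.1]{BT} says that if the graph of the period map meets an algebraic subvariety of $S\times\check D$ in a component of larger than expected dimension, then that component projects into a proper weak Mumford--Tate subvariety of $S$. Hence $L$ lies in a closed irreducible $Y\subset S$ with $\mono_Y\ne\mono_S$. If $s$ is Hodge generic, then $Y$ and $S$ have the same generic Mumford--Tate group. By (F1), $\mono_Y$ is normal in $\mono_S$, hence trivial, and so $\phi$ is constant on $L$. This contradicts $\codim L<d$.
\end{proof}

We also need a weak form of a bound of Carlson \cite{Car}.

\begin{lem}\label{carlson}
If $\V$ has level two and $p\geq2$, then $d\leq pq/2$.
\end{lem}

\begin{proof}
At a general point, the image $\mathfrak a\subset\Hom(V^1,V^0)$ of the differential of $\phi$ has dimension $d$. Its elements commute in $\h$, which means that $Q(\xi a,\xi'b)=Q(\xi'a,\xi b)$ for $\xi,\xi'\in\mathfrak a$ and $a,b\in V^1$. Choose a basis $a_1,\dots,a_p$ of $V^1$, and put
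\[ A_j=\{\xi a_j:\xi\in\mathfrak a,\ \xi a_1=\dots=\xi a_{j-1}=0\}\subset V^0. \]
Then $d=\sum_j\dim A_j$, and the relation shows that $A_i\perp A_j$ for $i<j$. Sum the inequalities $\dim A_i+\dim A_j\leq q$ over all pairs.
\end{proof}

\subsection{The Groups $\mono_Z$}

We now prove Proposition~\ref{structure}. Identify $\h=\so(V)$ with $\Lambda^2V$, and let $k$ be the largest degree occurring in $V$. Since monodromy is infinite, $k\geq1$. Every degree between $-k$ and $k$ occurs: otherwise Griffiths transversality would make a step of the Hodge filtration flat, contradicting irreducibility. As $\V$ is not of K3 type, its rank is at least $5$, and $\h_\C$ is simple. We take $S^\circ$ from Lemma~\ref{expected}.

Let $Z$ and $s$ be as in part (i). We will use the following observation.
\begin{equation}\label{star}
\text{No nonzero rational ideal of $\h_Z$ is concentrated in degree zero.}
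\end{equation}
Indeed, on a finite cover such an ideal would be an integral variation with definite polarization. It would have finite monodromy, whereas the semisimple group $\mono_Z$ acts on it nontrivially.

\paragraph{Step 1: the normalizer contains $\h^i$ for $|i|\geq2$.}
Let $x$ span the top exterior power of $\h_Z$. It is a Hodge tensor which is locally flat along $Z$. Its annihilator $\n\subset\h$ is the normalizer of $\h_Z$, since $\h_Z$ is semisimple. The algebra $\n$ is graded, and it is reductive, being the sum of $\h_Z$ and its centralizer. We have $c:=c(x)=\dim\h^{<0}-\dim\n^{<0}$.

The germ $L(x)$ is a union of fibres of $\phi$. It contains a branch of $Z$, on which $\phi$ is not constant. So its codimension is less than $d$, and Lemma~\ref{expected} gives
\begin{equation}\label{cbound}
c\leq\codim L(x)<d.
\end{equation}

Let $\check D'$ be the orbit of $F_s$ under the connected group with Lie algebra $\n_\C$. It is smooth of codimension $c$, and $\phi^{-1}(\check D')\subset L(x)$. The pairs $(g,b)$ near $(1,s)$ in $\mono_S(\C)\times S$ with $g\phi(b)\in\check D'$ form a manifold of codimension $c$. By \eqref{cbound}, its fibre over $g=1$ has the least possible dimension. Its projection to $\mono_S(\C)$ is therefore a submersion somewhere. At such a point $g\phi$ is transverse to $\check D'$, so the horizontal distribution is transverse to $\check D'$ there. By homogeneity the same holds at $F_s$, that is, $\h^{-1}+\n^{<0}=\h^{<0}$. Taking complex conjugates too, we get $\h^i\subset\n_\C$ for all $|i|\geq2$.

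\paragraph{Step 2: the case $k\geq2$.}
Choose a nonisotropic $e\in V^0$, and $a\in V^k$, $a'\in V^{-k}$ with $Q(a,a')=1$. Let $b\in e^\perp$ be homogeneous of degree $i$. If $|i|\geq2$, then $e\wedge b\in\n_\C$ by Step 1. If $i$ is $0$ or $1$, then $e\wedge b=\pm[e\wedge a',a\wedge b]\in\n_\C$. The case $i=-1$ is symmetric. These elements generate $\so(V)$, so $\n=\h$. Hence $\h_Z$ is a nonzero ideal of $\h$, and $\mono_Z=\SO(V)$.

\paragraph{Step 3: a large simple ideal when $k=1$.}
Now $p\geq2$, $\h^{\pm2}=\Lambda^2V^{\pm1}$ and $\h^{\pm1}=V^{\pm1}\wedge V^0$. By Step 1, $c=pq-\dim\n^{-1}$. Lemma~\ref{carlson} and \eqref{cbound} then give
\begin{equation}\label{large}
\dim\n^{-1}>pq/2.
\end{equation}
Let $E$ be the grading operator, acting by $i$ on $V^i$. We claim that $\n_\C$ has a simple ideal $\m$ containing $E$ such that $V''=\m V_\C$ is irreducible and $q':=\dim(V''\cap V^0)>q/2$. We also claim that $\m$ is $\so(V'')$, or $\mathfrak g_2\subset\so_7$, or $\mathfrak{spin}_7\subset\so_8$. Note that the ideal complementary to $\m$ then commutes with $E$, so it has degree zero.

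Suppose $p\geq3$. Then $[\h^2,\h^{-2}]=\mathfrak{gl}(V^1)$ lies in $\n_\C$. Hence $\n^{-1}=V^{-1}\wedge U$ for a subspace $U\subset V^0$, and $\dim U>q/2$ by \eqref{large}. Conjugation gives $\n^1=V^1\wedge\overline U$, and bracketing $\n^{-1}$ with $\h^2$ gives $U\subset\overline U$. So $U$ is real, and $Q$ is nondegenerate on it. The ideal generated by the parts of nonzero degree is $\m=\so(V^1\oplus U\oplus V^{-1})$, as required.

Suppose $p=2$. Then $\h^{\pm2}$ are lines, and with $E$ they span a copy of $\mathfrak{sl}_2$. This copy lies in one simple ideal $\m$, and $\dim\m^{-1}>q$ by \eqref{large}. Each nontrivial irreducible $\m$-summand of $V_\C$ has nonzero parts in degrees $1$ and $-1$. If there were two such summands, one would have Hodge numbers $(1,b,1)$ with $b\leq q/2$. As $\m$ acts faithfully on it, we would get $\dim\m^{-1}\leq2b\leq q$. So there is just one, $V''$, and $2q'\geq\dim\m^{-1}>q$.

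It remains to identify $\m$ when $p=2$. Choose positive roots making $E$ dominant. Then $E$ is the coroot of the highest root $\theta$. The highest weight $\omega$ of $V''$ has $\omega(E)=1$, so it is fundamental. The space $V^1$ is the irreducible $\m^0$-module of highest weight $\omega$, and it has dimension two. Hence, after the nodes not orthogonal to $\theta$ are deleted from the Dynkin diagram, the node of $\omega$ survives as an isolated vertex. The possibilities are
\[ (A_3,\omega_2),\quad(C_2,\omega_2),\quad(B_n,\omega_1)_{n\geq3},\quad(D_n,\omega_1)_{n\geq4},\quad(D_4,\omega_3),\quad(D_4,\omega_4), \]
for which $\m=\so(V'')$, together with the spin representation of $B_3$ and the seven-dimensional representation of $G_2$. This proves the claim.

\paragraph{Step 4: rationality.}
The ideal $\h_{Z,\C}$ of $\n_\C$ contains $\m$, since otherwise it would have degree zero, contrary to \eqref{star}. Suppose $\m_1\neq\m$ is a conjugate of $\m$ under $\Aut(\C)$. It is a simple ideal of $\h_{Z,\C}$ commuting with $\m$, so it acts trivially on $V''$ by Schur's lemma. Then $\m_1V_\C\subset V''^\perp$. This is impossible, because $\dim\m_1V_\C=\dim V''>q-q'=\dim V''^\perp$. So $\m$ is rational, and \eqref{star} applied to its complement in $\h_Z$ gives $\h_{Z,\C}=\m$. Thus $V''=V'_\C$.

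Since $E\in\h_{Z,\C}$, all invariant tensors are Hodge. Moreover $\dim\n^{-1}\leq pq'$, so \eqref{cbound} yields
\begin{equation}\label{Wbound}
p\dim W\leq c\leq\codim L(x)<d.
\end{equation}
This completes part (i).

For part (ii), note that $L(w)$ is defined by $p$ equations. Hence the image of $Y$ has codimension at most $p<d$, and $\mono_Y\neq1$. Apply \eqref{Wbound} to $Y$. The germ $L(x)$ contains a branch of the image of $Y$, so $p\dim V^{\mono_Y}\leq p$. \qed

\section{Variants of the Main Theorem: Removing the Sign}\label{sec:variants}

In this section $\V$ has level two, $\h$ is simple over $\Q$, and $V^{\mono_S}=0$. Until the proof of Theorem~\ref{main2} we also assume that a transverse pair exists at some point, so that $d\geq2p$. We take $S^\circ$ from Lemma~\ref{expected}.

If $Z$ is nondegenerate, then $W=V^{\mono_Z}$ has type $(0,0)$. Indeed, $W$ is a constant summand along $Z$, so on the tangent space of $Z$ each $\mu_\lambda$ takes values in $W^\perp$. Surjectivity forces $W^{-1}=0$.

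Let $\mathcal E$ be the total space of the real bundle $\V_\R\cap F^0$, whose fibre is the real part of $V^0$. Its \emph{rational points} are the Hodge classes. Locally on $S$, parallel transport gives a map $\psi:\mathcal E\to V_\R$, which is a submersion at $(s,\lambda)$ exactly when $\mu_\lambda$ is surjective.

The points of $S^\circ$ carrying a transverse pair form a nonempty Zariski open set $\Omega$. Let $\mathcal R\subset\mathcal E$ consist of the $(s,\lambda)$ such that $s\in\Omega$ and $\lambda$ belongs to a transverse pair. Transversality is a Zariski open condition in each fibre. So $\mathcal R$ is open and dense in $\mathcal E$, and any two of its points above the same $s$ have a common real transverse partner.

\begin{defn}
A Hodge class $w$ is \emph{general} if $\mu_w$ is surjective and the irreducible component of the locus of Hodge classes through $w$ contains a point of $\mathcal R$.
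\end{defn}

The component is unique, because the locus is smooth at $w$. Its image in $S$ has codimension $p$. It is nondegenerate, since at a point of $\mathcal R$ its tangent space is $\ker\mu_w$.

\begin{lem}\label{link}
Let $w_1,w_2$ be general Hodge classes above the same point, with $c(w_1,w_2)=2p$. If $w_1-w_2$ is good, then so are $w_1$ and $w_2$.
\end{lem}

\begin{proof}
Let $Y_i$ be the component through $w_i$, and put $W_i=V^{\mono_{Y_i}}$. This space has type $(0,0)$ and contains $w_i$. We show that $W_1\cap W_2=0$.

Let $x\in W_i$. At any point of $Y_i$ above $S^\circ$, the germ $L(w_i,x)$ has codimension at most $p<d$. So $c(w_i,x)\leq p$ there, by Lemma~\ref{expected}. Such points are dense in $Y_i$, so the inequality also holds at our given point. As $c(w_i)=p$, every element of $\h^{-1}$ that kills $w_i$ kills $x$.

The condition $c(w_1,w_2)=2p$ implies that the annihilators of $w_1$ and $w_2$ together span $\h^{-1}$. Hence a vector $x\in W_1\cap W_2$ is killed by $\h^{-1}$. It is then killed by $\h^1$ because it is real, and by $\h^{\pm2}$ for reasons of degree. These spaces generate a nonzero ideal of $\h_\C$. The largest ideal killing $x$ is rational, so it is all of $\h_\C$, and $x=0$.

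Now let $g\in\mathrm O(V)$ fix $w_1-w_2$ and normalize both groups $\mono_{Y_i}$. It preserves each $W_i$, so $gw_1-w_1=gw_2-w_2$ lies in both spaces and vanishes. Apply Lemma~\ref{principleA}.
\end{proof}

\begin{lem}\label{allornone}
If one general Hodge class is good, then all are.
\end{lem}

\begin{proof}
By Lemma~\ref{transport} it is enough to compare the rational points of $\mathcal R$. Let $(\lambda,\lambda')$ be a real transverse pair at $s\in\Omega$. Choose neighbourhoods of $(s,\lambda)$ and $(s,\lambda')$ in $\mathcal R$ on which $\psi$ has connected fibres. In each of them, whether a rational point is good depends only on its image under $\psi$.

The map $\mathcal E\times_S\mathcal E\to V_\R\times V_\R$ is a submersion at $(s,\lambda,\lambda')$. So any two rational vectors $w$ and $u$ close enough to $\lambda$ and $\lambda'$ are both Hodge at some point near $s$, and they form a transverse pair there. The pairs $(w+u,w)$ and $(w+u,u)$ are then transverse as well. Applying Lemma~\ref{link} to each, we find that $w$ is good if and only if $u$ is.

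It follows that the rational points near $(s,\lambda)$ and near $(s,\lambda')$ are either all good or all not good. Rational points are dense in $\mathcal R$, so this alternative defines a locally constant function on $\mathcal R$, which agrees on the two members of any real transverse pair. Since any two points above $s$ have a common partner, the function descends to a locally constant function on $\Omega$. But $\Omega$ is connected.
\end{proof}

\begin{lem}\label{meet}
Let $Z$ be smooth and nondegenerate. The pullback $\mathcal E_Z$ of $\mathcal E$ has a nonempty open subset $\mathcal O$ whose rational points are dense in it and are all general.
\end{lem}

\begin{proof}
Choose $(z,\lambda)\in\mathcal E_Z$ with $\mu_\lambda$ surjective on $T_zZ$. Its image in $\mathcal E$ has a neighbourhood $\mathcal N$ on which $\psi$ is a submersion with connected fibres. Choose a neighbourhood $\mathcal N_Z$ of $(z,\lambda)$ which maps into $\mathcal N$ and on which the composite $\psi_Z:\mathcal N_Z\to V_\R$ is a submersion. Put $\mathcal O=\psi_Z^{-1}(\psi(\mathcal N\cap\mathcal R))$. This set is open, and it is nonempty because $\psi_Z$ is open and $\mathcal R$ is dense. Each of its rational points is joined to $\mathcal R$ by a smooth connected fibre of $\psi$.
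\end{proof}

\begin{prop}\label{propagate}
Let $\delta$ be a good class fixed by $\mono_{Z_0}$, with $Z_0$ nondegenerate. Suppose that $c(\delta,\lambda)=2p$ for some $\lambda\in V^0$ at some point of $Z_0$. Then for every nondegenerate $Z$, all classes fixed by $\mono_Z$ are good Hodge classes.
\end{prop}

\begin{proof}
Replacing $Z_0$ and $Z$ by finite covers of resolutions, we may assume that they are smooth and that the fixed classes are global sections. The condition on $\lambda$ is Zariski open, so it holds on a dense open subset of $\mathcal E_{Z_0}$. Let $\mathcal O$ be given by Lemma~\ref{meet} for $Z_0$, and choose a rational point $u\in\mathcal O$ with $c(\delta,u)=2p$. For small rational $\epsilon\neq0$, the class $u+\epsilon\delta$ lies in $\mathcal O$ too. By Lemma~\ref{link}, $u$ is good. By Lemma~\ref{allornone}, all general classes are good.

Now let $w$ be fixed by $\mono_Z$, and apply Lemma~\ref{meet} to $Z$. We obtain a point of $Z$ above which $u'$ and $u'+\epsilon w$ are both general, for some Hodge class $u'$ and some rational $\epsilon\ne0$. So $w$ is good there, and hence everywhere on $Z$.
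\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $(\delta,\lambda)$ be a transverse pair with $\delta$ a good Hodge class. The component $Z_0$ of the locus of Hodge classes through $\delta$ has tangent space $\ker\mu_\delta$, on which $\mu_\lambda$ is surjective. Transversality also gives $c(\delta,\lambda)=2p$. Apply Proposition~\ref{propagate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
From $2p\leq d\leq pq$ we get $q\geq2$. Since $\h^{-1}=V^{-1}\wedge V^0$, any two independent vectors $\lambda,\lambda'\in V^0$ have $c(\lambda,\lambda')=2p$. Above $S^\circ$, Lemma~\ref{expected} therefore gives $\codim L(\lambda,\lambda')=2p$. We draw two consequences.

First, parallel transport from the total space of $F^0\oplus F^0$ to $V_\C\oplus V_\C$ has a fibre of the least possible dimension. It is thus a submersion somewhere, which means that a transverse pair exists.

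Second, let $w\neq0$ be a Hodge class above $s\in S^\circ$, let $Y$ be an irreducible branch of $L(w)$, and let $\lambda\in V^0$ be independent of $w$. Then
\[ \dim(Y\cap L(\lambda))\leq\dim S-2p\leq\dim Y-p. \]
So parallel transport from the total space of $F^0|_Y$ to $V_\C$ also has a fibre of the least possible dimension. It is a submersion above some smooth point of $Y$. Thus every component of the locus of Hodge classes through $w$ is nondegenerate.

Proposition~\ref{propagate} now applies, with $\delta$ the given good class. It shows that all Hodge classes above $S^\circ$ are good. For the last assertion, work at $s\in Z\cap S^\circ$, and let $T$ consist of $W=V^{\mono_Z}$ and a generator of $\det V$. In the notation of the proof of Theorem~\ref{main}, the group $\Gamma$ of Lemma~\ref{principleA} is $N'\cap\SO(V')$. In all three cases this equals $\mono_Z$.
\end{proof}

\section{Applications to Sextic Fourfolds}\label{sec:apps}

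Let $\Sigma$ be either $\Sigma_2=\langle\iota\rangle$ or $\Sigma_{16}$. Let $S$ be the space of $\Sigma$-invariant sextic forms defining smooth fourfolds. For a nontrivial character $\chi$ of $\Sigma$, let $\V_\chi$ be the corresponding summand of $R^4f_*\Q(2)$. The nontrivial characters of $\Sigma_{16}$ are the characters $\chi_{ij}$ of the monomials $X_iX_j$, $i<j$. They are permuted transitively by the symmetric group, so it is enough to treat $\chi_{01}$.

We compute at the Fermat point, using Griffiths' description of cohomology \cite{Gri}. Put $R=\C[X_0,\dots,X_5]/(X_0^5,\dots,X_5^5)$. The spaces $V^1,V^0,V^{-1}$ are the $\chi$-parts of $R_6,R_{12},R_{18}$. Since $R_0$ and $R_{24}$ are invariant, $\V_\chi$ has level two. The tangent space of $S$ maps onto $\Theta=R_6^\Sigma$, which acts by multiplication, up to nonzero constants. The diagonal group $A=\boldsymbol\mu_6^6$ acts on the family and fixes the Fermat point. The monomial $X^m$ spans the $A$-eigenspace in $V_\C$ with character $(m_i+1)_i\in(\mathbb Z/6)^6$.

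Write $y_i=X_i^2$ and $\pi=X_0\cdots X_5$. For $\Sigma_{16}$, the space $\Theta$ is spanned by $\pi$ and the $50$ nonzero cubic monomials in the $y_i$. The monomials of character $\chi_{01}$ are of two kinds, $X_0X_1y^e$ and $X_2X_3X_4X_5y^e$. In degree $6$ there are $19$ of the first kind and $6$ of the second.

\subsection{Voisin's Example}

\begin{lem}\label{sextics}
The variation $\V_\chi$ has $\mono_S=\SO(V)$. For $\Sigma_2$ we have $p=200$ and $d\geq226$.\footnote{The value of $p$ is given as $208$ in \cite{Voi}. The difference does not affect the inequality $d>p$.} For $\Sigma_{16}$ we have $p=25$ and $d\geq51$.
\end{lem}

\begin{proof}
There are $246$ monomials of degree $6$ invariant under $\iota$, and $216$ anti-invariant ones. Of these, $20$ and $16$ respectively vanish in $R$. This gives the values of $p$ and $\dim\Theta$ for $\Sigma_2$; those for $\Sigma_{16}$ were found above.

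We next check that each monomial $t\in\Theta$ acts nontrivially on $V^1$, that is, that $\pi^4/t$ has a divisor of degree $6$ and character $\chi$. For $\Sigma_2$, take one factor from $\{X_0,X_1\}$ and five from the other variables. For $\Sigma_{16}$, there is a divisor of the first kind unless $y_0^2$ or $y_1^2$ divides $t$, in which case there is one of the second kind. The monomials of $\Theta$ have distinct $A$-characters, so $\Theta$ acts faithfully and $d\geq\dim\Theta$.

\emph{Irreducibility.} Form the graph on the monomials of $V_\C$ in which $m$ is joined to $tm$ whenever $t\in\Theta$ is a monomial and $tm\neq0$. We claim that it is connected. For $\Sigma_{16}$, every monomial of degree $12$ or $18$ is joined to one of the same kind and lower degree. Two monomials of degree $6$ of the same kind have a common nonzero multiple of that kind in degree $12$. The two kinds are joined because $\pi\cdot X_0X_1y_2y_3\neq0$. For $\Sigma_2$, the space $V$ is the sum of the eight eigenspaces $V_{\chi_{ij}}$ with $i\leq1<j$. These are joined by products
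\[ (X_aX_by_{k_1}y_{k_2})\cdot(X_iX_jy_{k_3}y_{k_4})\neq0, \]
where $X_aX_b$ is $\iota$-invariant, $a\ne b$, and $k_1,\dots,k_4$ are distinct.

The group $A$ normalizes $\h$. So the commutant of $\h$ in $\End V_\C$ is spanned by $A$-eigenvectors. It is also stable under adjunction for the Hodge metric. An eigenvector with trivial character is diagonal and commutes with $\Theta$, so it is scalar by connectedness. If $e$ is any nonzero eigenvector, then $e^*e$ is thus a nonzero scalar, and $e$ is invertible. Translation by the character of $e$ then preserves the set of characters occurring in $V_\C$. In each coordinate these characters take all five nonzero values and never the value $0$. So the character of $e$ is trivial. Hence $V$ is absolutely irreducible under $\h$.

\emph{A reflection.} Let $C$ be general among the cubic forms singular at $(1:\dots:1)$. By Bertini's theorem it has an ordinary node there and no other singular point, and its restriction to each proper coordinate subspace is nonsingular. The singularities of $C(y)=0$ in the variables $X_i$ are therefore the $32$ ordinary nodes $(\pm1:\dots:\pm1)$, on which $\Sigma$ acts freely.

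Each sign change outside $\Sigma$ negates some $\Sigma$-invariant sextic monomial and fixes $X_0^6$. So different orbits of nodes give smooth local branches of the discriminant with different tangent hyperplanes. A small loop around one branch acts as the product of the Picard--Lefschetz reflections in mutually orthogonal vanishing cycles $g\delta$, $g\in\Sigma$. On $V$ this is the reflection in $\gamma=\sum_g\chi(g)g\delta$.

We finish with the standard argument for a Lie algebra normalized by a reflection; compare \cite[Theorem~1.4]{Katz}. The $+1$ eigenspace of the reflection in $\h$ kills $\gamma$. The $-1$ eigenspace is $\gamma\wedge U$, where $U=\h\gamma\subset\gamma^\perp$. It follows that $\Q\gamma\oplus U$ is stable under $\h$, so $U=\gamma^\perp$ by irreducibility. Since $\gamma\wedge\gamma^\perp$ generates $\so(V)$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{voisin}]
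Apply Theorem~\ref{main}(ii), in both readings, using Lemma~\ref{sextics} for $\Sigma_2$.
\end{proof}

\subsection{Sextics with Sixteen Symmetries}

\begin{proof}[Proof of Theorem~\ref{sixteen}]
It suffices to treat $\V_{\chi_{01}}$, and then to intersect the fifteen open sets obtained by symmetry. By Lemma~\ref{sextics} we have $d\geq2p$. So by Theorem~\ref{main2} we need only find one nonzero motivated class above $S^\circ$.

At the Fermat point, $V^0$ is the sum of the eigenspaces whose characters $(a_i)$, with $1\leq a_i\leq5$, satisfy $\sum a_i=18$. This condition is stable under $a_i\mapsto6-a_i$, so $V^0$ is defined over $\Q$. Its rational elements are algebraic, since the Hodge conjecture holds for Fermat varieties of degree $6$ \cite{Shi}. By Lemma~\ref{transport}, it is enough to show that $L(\lambda)$ meets $S^\circ$ for some nonzero rational $\lambda\in V^0$.

Counting the monomials $t\in\Theta$ with $ta\neq0$ gives the following table, for the $25$ monomials $a\in V^1$. Each column stands for an orbit under permutations of $\{0,1\}$ and of $\{2,3,4,5\}$, and $\rho=X_2X_3X_4X_5$.
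\[
\begin{array}{c|cccccc}
a&X_0X_1y_0y_1&\rho y_2&X_0X_1y_2^2&X_0X_1y_0y_2&\rho y_0&X_0X_1y_2y_3\\\hline
\text{number}&1&4&4&8&2&6\\
\dim\Theta a&17&19&22&23&26&31
\end{array}
\]
Let $n_r$ be the number of monomials with $\dim\Theta a\leq r$. The table shows that $n_r\leq r-1$ whenever $n_r>0$.

The closed set $P_r=\{[a]\in\mathbb P(V^1):\dim\Theta a\leq r\}$ is stable under the diagonal torus, whose fixed points are the monomials. The linear space where the coordinates of these $n_r$ monomials vanish meets $P_r$ in a closed torus-stable set with no fixed point. That intersection is therefore empty. So $P_r$ is empty or has dimension at most $n_r-1\leq r-2$.

Consequently, the pairs $([a],\lambda)\in\mathbb P(V^1)\times V^0$ with $\lambda\perp\Theta a$ form a set of dimension at most $q-2$. The cokernel of $\mu_\lambda$ is dual to $\{a:\lambda\perp\Theta a\}$. Hence the set of $\lambda$ for which $\mu_\lambda$ has corank $j\geq1$ has codimension at least $j+1$ in $V^0$.

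Now consider
\[ I=\{(\lambda,\xi)\in V^0\times\Theta:\mu_\lambda(\xi)=0\}. \]
Each of its components has codimension at most $p$. By the last paragraph, the part of $I$ where $\mu_\lambda$ is not surjective has codimension at least $p+1$. So the part where $\mu_\lambda$ is surjective is dense in $I$. Since $I$ contains $\{0\}\times\Theta$, the kernels of the surjective maps $\mu_\lambda$ have Zariski dense union in $\Theta$, and hence in the tangent space of $S$. This remains true if we use only rational $\lambda$, as these are Zariski dense in $V^0$.

For such $\lambda$, the germ $L(\lambda)$ is smooth with tangent space $\ker\mu_\lambda$. Take a nonzero polynomial vanishing on $S\setminus S^\circ$. If it vanished on all these germs, then its lowest-order term at the Fermat point would vanish on all these kernels, and so would be zero. Thus some $L(\lambda)$ meets $S^\circ$.
\end{proof}

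\end{document}
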